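\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\ensuremath{\EuScript{#1}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\SelectTips{cm}{10}

\title[A short proof of the generalized argument]
      {A short proof of the generalized small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chorny extended Quillen's small object argument from sets of maps to proper
classes, in a functorial and a non-functorial version. We prove both versions at
once, using a single chain of pushouts in a category of functors with values in
maps. The chain is itself the factorization, so there is no functoriality to
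verify. The lifting property holds because every lifting problem factors through
an identity map.
\end{abstract}

\maketitle

\section{Introduction}

The factorizations required by the axioms of a model category usually come from
Quillen's small object argument \cite{Quillen, Hovey}, which starts from a set of
generating maps. Some homotopy theories, such as Dror Farjoun's equivariant theory
of diagrams of spaces \cite{Farjoun}, come with a proper class of generators
instead. Building on Dror Farjoun's ideas, Chorny observed that the size of the
class does not matter, provided that all the lifting problems for a given map are
dominated by one problem. His result \cite[Theorem~1.1]{Chorny} is the following.

\begin{theorem}[The generalized small object argument]\label{argument}
Let $I$ be a class of maps in a cocomplete category \cat C. Assume that:
\begin{enumerate}
\item for some cardinal $\kappa$, the domains of all maps in $I$ are
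$\kappa$-small relative to $I$-cof;
\item each map $f$ of \cat C admits a morphism $t_f\colon S(f)\to f$ in
$\Map\cat C$, with $S(f)\in I$-cof, through which every morphism $i\to f$ with
$i\in I$ factors.
\end{enumerate}
Then every map factors as $f=\delta(f)\gamma(f)$ with $\gamma(f)\in I$-cof and
$\delta(f)\in I$-inj. If $S$ is a functor and $t$ is natural, then the
factorization $(\gamma,\delta)$ may be chosen to be functorial.
\end{theorem}

As in \cite{Chorny}, we speak of the \emph{functorial} or the
\emph{non-functorial} version, according to whether the last sentence of the
theorem is included.

The original proof builds a tower of objects for each map $f$, together with maps
from the tower to the codomain of $f$. A second transfinite induction extends this
construction to morphisms of maps, and a diagram chase produces the lifts. The
adaptation to the non-functorial version is left to the reader. A variant with
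weaker assumptions on colimits was given by Li \cite[Theorem~2.7]{Li}. The shortest
account known to us is the sketch by Chorny and Rosick\'y
\cite[Remark~4.2(3)]{CR}. It treats classes which satisfy a cosolution-set
condition and have domains of bounded presentation rank, and it does not yield
functoriality.

The purpose of this note is to give a complete proof of both versions in which
these verifications do not arise. We form one chain, whose terms are functors with
values in $\Map\cat C$. The maps to the codomain and the action on morphisms are
then part of each term. The two versions differ only in the source category of
these functors. The chase is replaced by one row of composable
arrows,~\eqref{row} below.

The ingredients are known. The iteration is Quillen's, and the use of $S(f)$ is
Chorny's. The closest earlier formulation is that of Anel and Leena Subramaniam
\cite[\S2.1]{AL}, who write Quillen's step, for a set of generators, as a pushout
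in the arrow category. The idea of iterating in a category whose objects are whole
functorial factorizations occurs in Garner's work \cite{Garner}, and goes back to
Kelly's treatment of pointed endofunctors \cite{Kelly}. These approaches iterate a
one-step functor, which the non-functorial hypothesis does not supply; we do not
need to set one up. The description of lifts by factorizations through identities
is folklore.

\begin{remark}
Our contribution is only to combine these devices so that they cover the whole of
Theorem~\ref{argument}. The gain is one of economy and not of principle. The
factorization obtained is the same as Chorny's, and the transfinite iteration
remains. For a reader who already uses the formulation of \cite{AL} and takes
functoriality for granted, the saving is small.
\end{remark}

\medskip
\noindent\textbf{Plan of the paper:}
Section~\ref{Proof} recalls the definitions and three elementary facts, and then
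proves the theorem. Section~\ref{example}, on which the proof does not depend,
shows that the length of the iteration cannot be reduced.

\section{Proof of the generalized argument}\label{Proof}

As in \cite{Chorny}, sets and classes are taken relative to a fixed universe. Thus
we may form functor categories and make choices indexed by a class.

The objects of $\Map\cat C$ are the maps of \cat C. A morphism $i\to p$ is a pair
$(h,k)$ with $ph=ki$, and a \emph{lift} for it is a map $d$ with $di=h$ and
$pd=k$. The class $I$-inj consists of the maps $p$ such that every $i\to p$ with
$i\in I$ has a lift. The class $I$-cof consists of the maps $j$ such that every
$j\to p$ with $p\in I$-inj has a lift. A \emph{functorial factorization} is a
factorization $\dom\to Z\to\codom$ of the tautological natural transformation
between the functors $\dom,\codom\colon\Map\cat C\to\cat C$.

A chain $(Z_\beta)_{\beta\le\lambda}$ is \emph{continuous} if
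$Z_\beta=\colim_{\alpha<\beta}Z_\alpha$ for all limit ordinals $\beta\le\lambda$.
Smallness is understood as in \cite[\S2.1]{Hovey}, and we use only the following
consequence of condition~(1). Let $\lambda>\kappa$ be an infinite regular cardinal,
and let $(Z_\beta)_{\beta\le\lambda}$ be a continuous chain whose steps
$Z_\beta\to Z_{\beta+1}$ are in $I$-cof. Then every map $\dom i\to Z_\lambda$ with
$i\in I$ factors through some $Z_\beta$ with $\beta<\lambda$.

We need three standard facts.

\begin{enumerate}
\item[(a)] \emph{A category of functors into a cocomplete category is cocomplete,
with colimits computed objectwise} \cite[V.3, dualized]{MacLane}. In particular,
colimits in $\Map\cat C$ are computed on domains and on codomains separately.

\item[(b)] \emph{The class $I$-cof is closed under pushouts and transfinite
compositions.} Indeed, a lifting problem for a pushout of $j$ restricts to one for
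$j$, and a lift for the latter extends over the pushout. For a transfinite
composition, extend the lift along the chain, solving one lifting problem at each
successor and passing to the colimit at each limit.

\item[(c)] \emph{A morphism $i\to p$ which factors through an identity map $1_B$
has a lift.} Indeed, its two factors have the form $(vi,v)$ and $(a,pa)$, so $av$
is a lift.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{argument}]
In the functorial version let $\cat K=\Map\cat C$. In the non-functorial version
choose $S(f)$ and $t_f$ for every $f$, and let \cat K be the discrete category with
the same objects as $\Map\cat C$. In either case, every functor
$P\colon\cat K\to\Map\cat C$ gives a functor $SP$ and a natural transformation
$tP\colon SP\to P$.

Fix an infinite regular cardinal $\lambda>\kappa$. Using (a), define a continuous
chain $(P_\beta)_{\beta\le\lambda}$ of functors $\cat K\to\Map\cat C$ by $P_0f=f$
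and the pushouts
\begin{equation}\label{pushout}
\vcenter{\xymatrix@C=3pc{
SP_\beta \ar[r]^{tP_\beta} \ar[d]_{(SP_\beta,\,1)} & P_\beta \ar[d]\\
1_{B_\beta} \ar[r] & P_{\beta+1},
}}
\qquad\text{where } B_\beta=\codom SP_\beta .
\end{equation}
On codomains the left vertical arrow is the identity, so we may take the chain to
be constant on codomains. Then $P_0\to P_\lambda$ has the form $(\gamma,1)$. With
$\delta=P_\lambda$, this is a factorization $f=\delta(f)\gamma(f)$, natural in
$f\in\cat K$.

Now fix $f$. On domains, $(P_\beta f)_{\beta\le\lambda}$ is a continuous chain
whose steps are pushouts of the maps $S(P_\beta f)$. By (b), these steps and their
composition $\gamma(f)$ are in $I$-cof.

Finally, let $(h,k)\colon i\to P_\lambda f$ be a morphism with $i\in I$. By
condition~(1), $h$ factors through a map $h'\colon\dom i\to\dom P_\beta f$ with
$\beta<\lambda$. Since the chain is constant on codomains,
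$(P_\beta f)h'=(P_\lambda f)h=ki$, so $(h,k)$ factors through
$(h',k)\colon i\to P_\beta f$. By condition~(2) and the square~\eqref{pushout},
$(h,k)$ is therefore a composite
\begin{equation}\label{row}
i\longrightarrow S(P_\beta f)\longrightarrow 1_{B_\beta f}
 \longrightarrow P_{\beta+1}f\longrightarrow P_\lambda f .
\end{equation}
It has a lift by (c). Hence $\delta(f)\in I$-inj.
\end{proof}

\begin{remark}
The proof uses nothing about $I$-cof except (b). So $I$-cof may be replaced, in
both hypotheses and in the conclusion, by any class closed under pushouts and
transfinite compositions, for instance by the class of relative $I$-cell complexes.
\end{remark}

\section{Example: The iteration cannot be shortened}\label{example}

Let $\kappa$ be an infinite cardinal and let $\lambda=\kappa^+$, the least value
allowed in the proof. Take for \cat C the ordered set of ordinals $\le\lambda$,
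which is cocomplete, and put $I=\{\alpha\to\alpha+1\mid\alpha<\lambda\}$.

To check condition~(1), let $\alpha<\lambda$ and consider a chain indexed by an
ordinal of cofinality greater than $\kappa$. If all its terms are less than
$\alpha$, then it takes at most $\kappa$ values and is eventually constant, so its
supremum is less than $\alpha$ too. Hence $\Hom(\alpha,-)$ preserves the colimit of
every such chain.

For condition~(2), put $S(x\to y)=\bigl(x\to\min(x+1,y)\bigr)$. This is a functor
whose values are identities or elements of $I$, and it maps naturally to the
identity functor. A morphism from $\alpha\to\alpha+1$ to $x\to y$ exists exactly
when $\alpha\le x$ and $\alpha+1\le y$. In that case $\alpha+1\le\min(x+1,y)$, so
the morphism factors through $S(x\to y)$.

For $f=(0\to\lambda)$, the construction gives $P_\beta f=(\beta\to\lambda)$. If
$\beta<\lambda$, then the morphism from $\beta\to\beta+1$ to $P_\beta f$ has no
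lift, because there is no map $\beta+1\to\beta$. Thus, for this $S$, all
$\kappa^+$ steps are needed.

\end{document}
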